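\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{tm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\proj}{\mathbf P}
\newcommand{\grass}{\mathbf G}
\newcommand{\oh}{\mathcal O}
\newcommand{\com}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{The Chow Ring of the Non-Linear Grassmannian by Polynomial Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{\bf Summary}

All varieties are complex, and all Chow groups have rational coefficients. Fix integers $1\leq k\leq r$ and $d\geq 1$. A morphism $\mu:\proj^k\to\proj^r$ has degree $d$ if $\mu^*\oh(1)\cong\oh(d)$. The non-linear Grassmannian $M_{\proj^k}(\proj^r,d)$ is the coarse moduli space of these morphisms, taken up to automorphisms of $\proj^k$. Write $Ch(k,r,d)$ for its Chow ring. For $d=1$, the space is the Grassmannian $\grass(\proj^k,\proj^r)$.

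Let $\nu:\proj^r\to\proj^r$ be any morphism of degree $d$, for example $[x_0^d,\ldots,x_r^d]$. Restricting $\nu$ to $k$-planes gives a morphism
$$\tau_\nu:\grass(\proj^k,\proj^r)\to M_{\proj^k}(\proj^r,d).$$
This note gives a short proof of the following result of Pandharipande ([P], Theorem 1 and Proposition 1).

\begin{tm}\label{main}
The pull-back $\tau_\nu^*$ is bijective and is the same for every $\nu$. It is therefore a canonical isomorphism of graded rings
$$\lambda:Ch(k,r,d)\to Ch(k,r,1).$$
\end{tm}

For $k=1$, the moduli space is the locus $M_{0,0}(\proj^r,d)$ of genus $0$ stable maps with smooth domain.

\begin{cor}
The spaces $M_{0,0}(\proj^r,d)$ and $\grass(\proj^1,\proj^r)$ have canonically isomorphic Chow rings.
\end{cor}

The proof constructs the inverse of $\lambda$. The Chow ring of the Grassmannian is the universal $\Q$-algebra over which $t^{r+1}$ has a monic factor of degree $k+1$. The ring $Ch(k,r,d)$ is generated by the coefficients of a monic polynomial $P(t)$ of that degree, the minimal polynomial of the hyperplane class $h$ of the universal $\proj^k$. Since $dh$ is pulled back from $\proj^r$, we have $h^{r+1}=0$. So $P(t)$ divides $t^{r+1}$, and there is a surjection $Ch(k,r,1)\to Ch(k,r,d)$. Every $\tau_\nu^*$ is a left inverse of this surjection, and the Theorem follows.

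In [P], the moduli space is written as a quotient of the space of basepoint free tuples of forms. Relations in the Chow ring are found by resolving the locus of tuples with a basepoint, computing the class of the resolution, and pushing forward. This bounds the ranks of the Chow groups from above. The lower bound comes from pulling back incidence cycles along $\tau_\nu$, with a transversality argument. A third argument, by deformation, shows independence of $\nu$. None of these three steps is needed here: the proof involves no boundary, no push-forward, and no comparison of ranks. For $k=1$, there is also a proof by stratification in [P]. Cavalieri and Fulghesu have computed the integral Chow ring of the moduli stack for $k=1$ when $d$ is odd [CF1] or $d=2$ [CF2]. They too push classes forward from the boundary.

The quotient description, the maps $\tau_\nu$, and the use of equivariant Chow groups to find generators (Lemma (\ref{gen}) below) are taken from [P]. The class $(dh)^{r+1}$ also occurs there, as the class of the resolved boundary. An equivariant lift of $\tau_\nu$ is used in the introduction of [CF1], for $k=1$ and $d$ odd, to compare the relations found there with [P]. Obtaining relations from the absence of basepoints is an idea of Mumford, who applied it to the canonical series on $M_g$ ([M], \S 5). For $k=1$, a relation of projective bundle type on the universal curve appears in [MM], Lemma 3.1. The description of the Chow ring of the Grassmannian by factorizations of a polynomial is classical; see [LT]. The contribution of this note is to combine these ideas into a direct construction of $\lambda^{-1}$.

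Sections (\ref{space}) and (\ref{chow}) set up the space and its Chow ring. The proof of the Theorem is in section (\ref{divide}). No result of [P] is assumed.

\section{\bf The Space $M_{\proj^k}(\proj^r,d)$ and the Maps $\tau_\nu$}
\label{space}

Let $V=\com^{k+1}$ and $G=\mathbf{GL}(V)$, and let $\proj^k=\proj(V)$ be the space of lines in $V$. Let $Z_d$ be the vector space of homogeneous polynomial maps $f:V\to\com^{r+1}$ of degree $d$, with the action $g\cdot f=f\circ g^{-1}$. The basepoint free maps form an invariant open set
$$U_d=\{f\in Z_d \mid f(v)\neq 0 \text{ for all } v\neq 0\}.$$

We recall one result of Geometric Invariant Theory. Let a reductive group act on a variety with a linearized line bundle. Suppose that stabilizers are finite, that orbits are closed, and that the variety is covered by affine non-vanishing loci of invariant sections. Then the action is proper and has a quasi-projective geometric quotient ([MFK], Theorem 1.10 and Corollary 2.5). We apply this as Mumford does for smooth hypersurfaces ([MFK], Proposition 4.2), with the resultant in place of the discriminant.

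\begin{lm}\label{quot}
The action of $G$ on $U_d$ is proper, with geometric quotient $M_{\proj^k}(\proj^r,d)$.
\end{lm}

\begin{proof}
A map $f\in U_d$ is homogeneous with $f^{-1}(0)=\{0\}$, so it is a finite morphism. An element of its stabilizer sends each basis vector $v$ into the finite set $f^{-1}(f(v))$. Hence stabilizers are finite. All orbits in $U_d$ then have the same dimension, so all are closed in $U_d$.

The closed cone $f(V)$ has dimension $k+1$. Choose a linear map $p:\com^{r+1}\to\com^{k+1}$ whose kernel meets it only in $0$. The resultant of $k+1$ forms of degree $d$ on $V$ is non-zero exactly when they have no common zero in $\proj(V)$, and it transforms under $G$ by a fixed power of the determinant ([GKZ], Chapter 13). So
$$\{f'\in Z_d\mid \Res(p\circ f')\neq 0\}$$
is an affine neighborhood of $f$ contained in $U_d$. It is the non-vanishing locus of an invariant section of the trivial line bundle, linearized by that power of the determinant. The action is therefore proper and has a geometric quotient $U_d/G$.

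It remains to identify the quotient. A family of maps over a scheme $B$ is a flat projective morphism $\mathcal P\to B$ with geometric fibers $\proj^k$, together with a map $\mu:\mathcal P\to\proj^r$ of degree $d$ on the fibers. \'Etale locally on $B$, we have $\mathcal P\cong B\times\proj(V)$ and $\mu^*\oh(1)\cong\oh(d)$, so the family is given by a morphism $B\to U_d$. The choices involved are an automorphism of $\proj(V)$ over $B$ and a unit. \'Etale locally, the automorphism lifts to $G$, and the unit is a $d^{th}$ power and so is absorbed by the scalars in $G$. Thus the moduli functor and $B\mapsto U_d(B)/G(B)$ have the same \'etale sheafification. Maps from either functor to a scheme are then the $G$-invariant morphisms from $U_d$. A geometric quotient is universal for these, and its points are the orbits. So $U_d/G$ is the coarse moduli space.
\end{proof}

For $d=1$, the quotient map sends $f$ to the subspace $f(V)$. Let
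$$0\to S\to\com^{r+1}\to Q\to 0$$
be the tautological sequence on $\grass(\proj^k,\proj^r)$. The map $(f,v)\mapsto f(v)$ identifies the equivariant bundle $U_1\times V$ with the pull-back of $S$.

Write $\nu$ in coordinates as a homogeneous map $N:\com^{r+1}\to\com^{r+1}$. Then $\tilde\nu(f)=N\circ f$ defines a morphism $U_1\to U_d$. It is $G$-equivariant, because $G$ acts on the source of $f$ and $N$ on the target. By the definition of $\tau_\nu$, the following square commutes:
\begin{equation}\label{square}
\begin{CD}
U_1 @>{\tilde\nu}>> U_d\\
@VVV @VVV\\
\grass(\proj^k,\proj^r) @>{\tau_\nu}>> M_{\proj^k}(\proj^r,d).
\end{CD}
\end{equation}

\section{\bf Chow Rings of Quotients and Grassmannians}
\label{chow}

Let $W$ be the space of injective linear maps $V\to\com^{n+1}$, so that $W/G=\grass(\proj^k,\proj^n)$. The equivariant Chow ring of a smooth $G$-variety $X$ is defined ([T], [EG]) by
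$$A^j_G(X)=A^j\big((X\times W)/G\big),\qquad n\gg j.$$
Equivariant bundles and their invariant sections descend to $(X\times W)/G$, so equivariant Chern classes obey the usual rules. Let $c_i\in A^i_G(X)$ be the Chern classes of the bundle $X\times V$, and put
$$P(t)=t^{k+1}+c_1t^k+\cdots+c_{k+1}.$$
Pull-back along any equivariant morphism sends $c_i$ to $c_i$. We use three standard facts.

\begin{enumerate}
\item[(A)] {\em Quotients} ([EG], Theorem 4). If $G$ acts properly on a smooth variety $X$ with geometric quotient $Y$, then pull-back is an isomorphism of graded rings $A^*(Y)\to A^*_G(X)$. Here $A^*(Y)$ is the operational Chow ring, and cap product with $[Y]$ identifies it with $A_*(Y)$. This identification gives the Chow groups of $Y$ their intersection product and their pull-backs.

\item[(B)] {\em Projective bundles} ([F], Example 8.3.4, applied over $(X\times W)/G$). Sending $t$ to $h=c_1(\oh_{\proj(V)}(1))$ gives an isomorphism
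$$A^*_G(X)[t]/(P(t))\cong A^*_G(X\times\proj(V)).$$

\item[(C)] {\em Grassmannians} ([F], Example 14.6.6). The ring $Ch(k,r,1)$ is presented by the generators $a_i=c_i(S)$ and $b_j=c_j(Q)$ and the relations $c(S)c(Q)=1$. These relations are the coefficients of the identity
$$(t^{k+1}+a_1t^k+\cdots+a_{k+1})(t^{r-k}+b_1t^{r-k-1}+\cdots+b_{r-k})=t^{r+1}.$$
Since $c(Q)=c(S)^{-1}$, the classes $a_i$ alone generate.
\end{enumerate}

By Lemma (\ref{quot}) and (A), we may identify $Ch(k,r,d)$ with $A^*_G(U_d)$. For $d=1$, this identifies $a_i$ with $c_i$. The square (\ref{square}) then gives, for every $\nu$,
\begin{equation}\label{pull}
\tau_\nu^*(c_i)=a_i.
\end{equation}

\section{\bf The Division Argument}
\label{divide}

\begin{lm}\label{gen}
The classes $c_1,\ldots,c_{k+1}$ generate the $\Q$-algebra $Ch(k,r,d)$.
\end{lm}

\begin{proof}
The variety $(U_d\times W)/G$ is open in the vector bundle $(Z_d\times W)/G$ over $\grass(\proj^k,\proj^n)$. Pull-back to a vector bundle and restriction to an open set are surjective on Chow groups ([F], Propositions 1.9 and 1.8). By (C), the Chow ring of $\grass(\proj^k,\proj^n)$ is generated by the Chern classes of its tautological subbundle, and these pull back to the $c_i$.
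\end{proof}

\begin{lm}\label{div}
The polynomial $P(t)$ divides $t^{r+1}$ in $Ch(k,r,d)[t]$.
\end{lm}

\begin{proof}
Restricting $f\in U_d$ to a line $\ell\subset V$ defines a section $(f,\ell)\mapsto f|_\ell$ of the bundle $\oh(d)^{\oplus(r+1)}$ on $U_d\times\proj(V)$. The section is invariant, since $(g\cdot f)(gv)=f(v)$. It vanishes nowhere, by the definition of $U_d$. So the top Chern class $(dh)^{r+1}$ of the bundle is zero. Hence $h^{r+1}=0$, and (B) gives the Lemma.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{main})]
By Lemma (\ref{div}), there is a factorization
$$P(t)\,(t^{r-k}+q_1t^{r-k-1}+\cdots+q_{r-k})=t^{r+1},$$
where long division shows that $q_j\in Ch(k,r,d)$ has degree $j$. By (C), the assignments $a_i\mapsto c_i$ and $b_j\mapsto q_j$ define a homomorphism of graded rings
$$\phi:Ch(k,r,1)\to Ch(k,r,d).$$
It is surjective by Lemma (\ref{gen}). By (\ref{pull}), the composition $\tau_\nu^*\circ\phi$ fixes the generators $a_i$, so it is the identity. Hence $\phi$ is also injective, and $\tau_\nu^*=\phi^{-1}$. Since $\phi$ was defined without reference to $\nu$, the isomorphism $\lambda=\tau_\nu^*$ is the same for every $\nu$.
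\end{proof}

\begin{thebibliography}{MFK}

\bibitem[CF1]{CF1} R. Cavalieri and D. Fulghesu, {\em The integral Chow ring of $\mathcal M_0(\mathbb P^r,d)$, for $d$ odd}, arXiv:2201.10697.

\bibitem[CF2]{CF2} R. Cavalieri and D. Fulghesu, {\em The integral Chow ring of $\mathcal M_0(\mathbb P^r,2)$}, arXiv:2604.19713.

\bibitem[EG]{EG} D. Edidin and W. Graham, {\em Equivariant intersection theory}, Invent. Math. {\bf 131} (1998), 595--634; arXiv:alg-geom/9609018.

\bibitem[F]{F} W. Fulton, {\em Intersection Theory}, second edition, Springer, 1998.

\bibitem[GKZ]{GKZ} I. Gelfand, M. Kapranov, and A. Zelevinsky, {\em Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem[LT]{LT} D. Laksov and A. Thorup, {\em Schubert calculus on Grassmannians and exterior powers}, Indiana Univ. Math. J. {\bf 58} (2009), 283--300.

\bibitem[M]{M} D. Mumford, {\em Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry II, Birkh\"auser, 1983, 271--328.

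\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, and F. Kirwan, {\em Geometric Invariant Theory}, third edition, Springer, 1994.

\bibitem[MM]{MM} A. M. Musta\c{t}\u{a} and A. Musta\c{t}\u{a}, {\em Universal relations on stable map spaces in genus zero}, arXiv:math/0607431.

\bibitem[P]{P} R. Pandharipande, {\em The Chow ring of the non-linear Grassmannian}, J. Algebraic Geom. {\bf 7} (1998), 123--140. Numbering as in arXiv:alg-geom/9604022.

\bibitem[T]{T} B. Totaro, {\em The Chow ring of a classifying space}, in Algebraic $K$-Theory, Proc. Sympos. Pure Math. {\bf 67}, Amer. Math. Soc., 1999, 249--281.

\end{thebibliography}
\end{document}
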